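\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\En}{\mathcal E}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{\Large\bf One exact quantum query vs.\ nearly $\sqrt N$ classical queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a black-box problem on $N$ bits that a single quantum query solves with certainty, while every adaptive bounded-error classical algorithm needs $\sqrt N/2^{O(\sqrt{\log N})}$ queries. The exponent $1/2$ is optimal, and the best earlier exponent against adaptive algorithms was $1/4$. The problem is to decide whether a sign vector lies in a fixed subspace or is orthogonal to it. The subspace is obtained by a random construction, and the final measurement is not known to be efficient. For quantum algorithms that are also limited to $O(\log N)$ gates, we raise the exponent from $1/4$ to $1/3$.
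\end{abstract}

\section{Introduction}

In the query model the input is a table with $N=2^n$ entries, held in a black-box. A classical algorithm reads one entry at a time, and may choose each query in the light of earlier answers. A quantum algorithm may query in superposition. We study the most restricted quantum algorithms: those that make one query and never err.

Deutsch and Jozsa \cite{DJ} showed that such an algorithm can beat deterministic algorithms exponentially, and Bernstein and Vazirani \cite{BV} gave a problem for which it replaces $\Omega(\log N)$ bounded-error classical queries. De Beaudrap, Cleve and Watrous \cite{BCW} made the latter gap exponential. Their hidden linear structure problem, whose black-box has $N$ possible inputs and multi-bit outputs, requires $\Omega(N^{1/4})$ classical queries. Girish and Servedio \cite{GS} proved a bound of $\widetilde\Omega(N^{1/4})$ for a problem with one-bit entries, extremal Forrelation. Canonne, Chen and Mestre \cite{CCM} improved this to $2^{n/2-O(\sqrt n)}$ for \emph{non-adaptive} algorithms, a restriction that they note is necessary for their construction.

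In the other direction, $O(\sqrt N)$ classical queries can simulate one quantum query to $N$ bits \cite{AA,BGGS}. When the quantum algorithm may err, this is attained up to logarithmic factors \cite{AA,BS}. Does the demand for certainty lower the exponent? We show that it does not.

\begin{theorem}\label{main}
For every sufficiently large $n$ there is a promise problem on $N=2^n$ bits such that:
\begin{itemize}
\item one quantum query solves it with probability $1$;
\item every classical algorithm with error at most $1/3$, adaptive or not, makes at least $2^{n/2-10\sqrt n}$ queries.
\end{itemize}
\end{theorem}

The problem is specified by a publicly known subspace $W\subseteq\R^N$. The input is $z\in\{\pm1\}^N$, and the task is to tell $z\in W$ from $z\perp W$. The quantum algorithm is immediate. The difficulty is to find a $W$ for which both $W$ and $W^\perp$ contain enough sign vectors to imitate a uniformly random string.

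We treat the two sides differently. The space $W$ is spanned by signed indicator vectors of sets, called tiles, and the sign vectors we use in $W$ are tilings of the table. There are many tilings but only $o(N)$ tiles. Membership in $W^\perp$ therefore amounts to $o(N)$ linear equations, and on that side we use random solutions.

Theorem~\ref{main} concerns queries only. In \cite{BCW} the number of other gates is also required to be polynomial in $n$, and we do not know how to achieve this for our $W$. Under that requirement we prove a smaller improvement: extremal Forrelation needs $\Omega(N^{1/3})$ adaptive queries (Theorem~\ref{forr}).

Section~\ref{sec:kernel} develops the result on random solutions of linear equations. Section~\ref{sec:tiling} defines $W$ and gives the classical lower bound and the quantum algorithm. Section~\ref{sec:efficient} treats efficient algorithms.

{\bf Related work.}
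The sharp classical cost of one bounded-error quantum query is studied in \cite{Sharp}, and separations with more queries in \cite{Tal,BS,SSW}. Oral and Podder \cite{OP} obtain exactness for a version of Forrelation by using three queries. Our promise is the one in the vector-in-subspace problem of communication complexity \cite{KR}, but here the subspace is fixed and the vector must have entries $\pm1$.

Several of our methods come from earlier work. Counting sign solutions by a Fourier integral is the approach of \cite{KLP,HR}. Pairing the Fourier coefficients of a distribution with the Fourier growth of decision trees follows \cite{Tal,SSW}. The chaining step follows Rudelson and Vershynin \cite{RV}. The dimension bound for tilings is the familiar bound on rank by the number of rectangles in a protocol \cite{MS}. Section~\ref{sec:efficient} uses the input distribution of \cite{CCM} and, as that paper does, a switching argument.

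\section{Random solutions of sparse linear systems}\label{sec:kernel}

In this section we show that a random sign solution of a suitable random system looks uniform to a classical algorithm that knows the system. Here and in Section~\ref{sec:tiling}, $d$ is a large integer and
\[
q=2^d,\quad K=q^{15},\quad M=q^dK,\quad D=q^dM,\quad P=qD,\quad B=qM,\quad \ell=q^{d-4}.
\]
Thus $B=P/q^d$ and $\ln P=O(d^2)$, so $q$ exceeds any fixed power of $\ln P$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $|\cdot|$ is the Euclidean norm on vectors and tensors.

A distribution on strings of $P$ symbols \emph{looks uniform} if every algorithm that adaptively reads at most $\ell$ symbols accepts it with probability within $1/100$ of its acceptance probability on uniform strings.

\begin{definition}
A random set $V\subseteq[D]$ is \emph{spread} if $|V|=M$ always, each element of $[D]$ lies in $V$ with probability $q^{-d}$, and an independent copy $V'$ satisfies
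\begin{equation}\label{spread}
\E\exp\bigl(|V\cap V'|/(3dK)\bigr)\le2 .
\end{equation}
Fix such a distribution. A \emph{twin} is a random pair $(a,b)$ of vectors in $\{0,\pm1\}^D$ obtained as follows. Draw $V$, and keep each of its elements independently with probability $1/2$ to form $U$. Give $a$ and $b$ independent uniform signs on $U$ and zeros elsewhere.
\end{definition}

\begin{theorem}\label{kernel}
Let $(a_x,b_x)$, $x\in[P]$, be independent twins. With probability $1-o(1)$, the system
\begin{equation}\label{system}
\sum_{x}(\alpha_xa_x+\beta_xb_x)=0,\qquad (\alpha_x,\beta_x)\in\{\pm1\}^2,
\end{equation}
has a solution, and the uniform distribution $\nu$ on its solutions looks uniform. Each pair $(\alpha_x,\beta_x)$ counts as one symbol.
\end{theorem}

Besides symmetrization and Dudley's entropy integral \cite{LT}, we use four known results.

\begin{enumerate}
\item[(F1)] \emph{Pr\'ekopa--Leindler} (see \cite{BL}). If nonnegative functions on $\R^D$ satisfy $h((u+v)/2)\ge\sqrt{f(u)g(v)}$ for all $u,v$, then $\int h\ge(\int f\int g)^{1/2}$.

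\item[(F2)] \emph{Dual Sudakov} \cite{LT}. For a seminorm $\|\cdot\|$ and a standard Gaussian vector $g$, the Euclidean ball of radius $\varrho$ is covered by at most $\exp(C\varrho^2(\E\|g\|)^2/\delta^2)$ seminorm balls of radius $\delta$.

\item[(F3)] Let a probability measure have density proportional to $e^{-H}$ on a convex set, with $\nabla^2H\succeq\kappa I$. Then $\|h-\E h\|_p\le C\sqrt{p/\kappa}\,\|\nabla h\|_p$ for Lipschitz $h$ and $p\ge2$, where $\|\cdot\|_p$ is the $L_p$ norm \cite{BL,AS}. This extends to $h$ with values in a Euclidean space: apply the scalar case to $|h-\E h|$, and bound the mean of that function by using $p=2$ in each coordinate.

\item[(F4)] \emph{Fourier growth} \cite{SSW}. If $A:\{\pm1\}^P\to\{0,1\}$ has a decision tree of depth $\ell$, then $\sum_{|S|=k}|\hat A(S)|\le C^k\sqrt{\binom\ell k(1+\log P)^{k-1}}$ for $k\ge1$.
\end{enumerate}

Call the $2P$ vectors $a_x,b_x$ \emph{columns}. For $J\subseteq[P]$, a column is \emph{in} or \emph{outside} $J$ according to its index $x$. On the cube $Q=[-\pi/2,\pi/2]^D$ define
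\[
\Phi_J(\theta)=\prod_{w\text{ outside }J}\cos\ip\theta w,\qquad
\En_J(\theta)=\sum_{w\text{ outside }J}\sin^2\ip\theta w,\qquad
\Eb(\theta)=\E\,\En_\emptyset(\theta).
\]
Note that $|\Phi_J|\le e^{-\En_J/2}$. The number of solutions of \eqref{system} will be proportional to $\int_Q\Phi_\emptyset$, and the first three lemmas locate the mass of such integrals. Put $\|\theta\|_*=\max_w|\ip\theta w|$ and $Q_t=\{\theta\in Q:\Eb(\theta)\le t\}$.

\begin{lemma}\label{cover}
For $\theta\in Q$ we have $\Eb(\theta)\ge\frac B2\min(1,|\theta|^2)$. For $t\ge1$, $0<\delta\le1$ and any outcome of the columns, $Q_t$ is covered by at most $\exp(Ct\ln P/(q\delta^2))$ balls of radius $\delta$ in $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Since $\E[\cos2\ip\theta a\mid V]=\prod_{i\in V}\cos^2\theta_i$, we have
\[
\Eb(\theta)=P\,\E\Bigl(1-\prod_{i\in V}\cos^2\theta_i\Bigr).
\]
Suppose that $0\le y_i\le\theta_i^2$ and that $\sum_{i\in V}y_i\le1$ always. From $\cos^2\theta_i\le e^{-y_i}$, and $1-e^{-y}\ge y/2$ on $[0,1]$, we get $\Eb(\theta)\ge\frac B2\sum_iy_i$. The choice $y_i=\theta_i^2/\max(1,|\theta|^2)$ proves the first claim.

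The choice $y_i=\min(\theta_i^2,1/M)$ shows that a point of $Q_t$ has at most $2t/q$ coordinates with $\theta_i^2>1/M$, and that its other coordinates form a vector of length at most $\sqrt{2t/B}$. Round the large coordinates to multiples of $\delta/M$. This costs at most $\delta/2$ in $\|\cdot\|_*$ and leaves at most $(CDM/\delta)^{2t/q}$ possibilities for them. Cover the remaining vector to within $\delta/2$ by (F2), using $\E\|g\|_*\le C\sqrt{M\ln P}$.
\end{proof}

\begin{lemma}\label{regular}
With probability $1-o(1)$, the following hold for all $J$ with $|J|\le2\ell$:
\begin{enumerate}
\item[(a)] $\sum_{w\text{ in }J}\ip\theta w^2\le3M|\theta|^2$ for all $\theta\in\R^D$;
\item[(b)] $\En_J(\theta)\ge\Eb(\theta)/2$ for all $\theta\in Q$ with $\Eb(\theta)\ge1$;
\item[(c)] $\sum_{w\text{ outside }J}\ip\theta w^2\ge B|\theta|^2/4$ for all $\theta\in\R^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
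By \eqref{spread} and a union bound, with probability $1-o(1)$ the sets $V$ of any two different twins share at most $9dK\ln P$ elements. The Gram matrix of the columns in $J$ then has absolute row sums at most $2M+36\ell dK\ln P\le3M$. This gives (a).

For (b), fix $t\ge1$ and let $Y=\sup_{Q_t}|\En_\emptyset-\Eb|$. By symmetrization, $\E Y$ is at most twice the expected supremum over $Q_t$ of the absolute value of
\[
\sum_x\epsilon_x\bigl(\sin^2\ip\theta{a_x}+\sin^2\ip\theta{b_x}\bigr),
\]
where the $\epsilon_x$ are independent signs. Condition on the columns. This process vanishes at $0$ and is $2P$-Lipschitz in $\|\cdot\|_*$. Because
\[
|\sin^2u-\sin^2u'|\le\min(1,|u-u'|)\,(|\sin u|+|\sin u'|),
\]
its increments on $Q_t$ are subgaussian for the distance $C\sqrt{t+Y}\min(1,\|\theta-\theta'\|_*)$. Dudley's integral, stopped at scale $P^{-2}$, and Lemma~\ref{cover} give
\[
\E Y\le \frac CP+C\sqrt{t+\E Y}\int_{P^{-2}}^1\sqrt{\frac{t\ln P}{q}}\,\frac{d\delta}\delta .
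\]
Hence $\E Y\le Ct\sqrt{(\ln P)^3/q}$. By Markov's inequality, with probability $1-o(1)$ we have $Y\le t/8$ for every power of two $t\in[1,2P]$. It follows that $\En_\emptyset\ge\frac34\Eb$ wherever $\Eb\ge1$. By (a) and Lemma~\ref{cover}, deleting the columns in $J$ loses at most $\min(4\ell,3M|\theta|^2)\le6\Eb(\theta)/q$. This proves (b).

For unit vectors, (c) follows from (b), Lemma~\ref{cover} and $u^2\ge\sin^2u$. The general case follows by scaling.
\end{proof}

The \emph{defect set} $\Delta_J(\theta)$ consists of the $x\notin J$ for which $|\ip\theta{a_x}|\ge\pi/2$ or $|\ip\theta{b_x}|\ge\pi/2$. The region $\Omega_J=\{\theta\in Q:\Delta_J(\theta)=\emptyset\}$ is convex and symmetric, and $\Phi_J$ is positive on it. Let $Z_J=\int_{\Omega_J}\Phi_J$, and let $\rho_J$ be the probability measure with density $\Phi_J/Z_J$ on $\Omega_J$. This measure is even. Since $(-\ln\cos)''\ge1$, condition (c) for $J$ implies that (F3) applies to $\rho_J$ with $\kappa=B/4$.

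\begin{lemma}\label{cells}
Assume the conclusions of Lemma~\ref{regular}. Then $Z_J\le2\cdot4^{|J|}Z_\emptyset$ for $|J|\le2\ell$. Moreover, for $|S|\le\ell$ and integers $1\le s\le\ell$,
\[
\int_{\{\theta\in Q:\,|\Delta_S(\theta)|\ge s\}}|\Phi_S|\le3e^{-sq/25}Z_S .
\]
\end{lemma}

\begin{proof}
Under $\rho_J$, (F3) gives $\|\ip\theta w\|_p\le C\sqrt{p/q}$ for each column $w$, so $|\ip\theta w|>1$ has probability at most $e^{-cq}$. With probability at least $1/2$, therefore, all columns in $J$ have $|\ip\theta w|\le1$. In that event $\theta\in\Omega_\emptyset$ and $\Phi_\emptyset\ge4^{-|J|}\Phi_J$. This proves the first claim.

A \emph{cell} is a nonempty set of the form
\[
\{\theta\in Q:\ |\ip\theta w-\pi n_w|<\pi/2\text{ for all }w\text{ outside }S\}
\]
with integers $n_w$. Cells are convex, and $\Phi_S$ vanishes off their union. The \emph{cost} of a cell is the minimum of $-\ln|\Phi_S|$ on it.

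A cell of cost $\lambda$ contributes at most $e^{-\lambda}Z_S$ to $\int|\Phi_S|$. To see this, take $\theta,\theta'$ in the cell. Their midpoint is in the cell, and $(\theta-\theta')/2\in\Omega_S$. Apply
\[
\cos(u+v)\cos(u-v)=\cos^2u-\sin^2v\le\cos^2u\cos^2v
\]
to each column, noting that the left side is positive for two points of one cell. We obtain $|\Phi_S(\theta)\Phi_S(\theta')|^{1/2}\le e^{-\lambda}\Phi_S((\theta-\theta')/2)$. Now use (F1), with $f$ the restriction of $|\Phi_S|$ to the cell, $g(\theta)=f(-\theta)$ and $h=e^{-\lambda}\Phi_S\one_{\Omega_S}$.

Next we count the cells of cost at most $t$, for $t\ge1$. By (b), their minimizers lie in $Q_{4t}$. By Lemma~\ref{cover}, this set is covered by at most $e^{t/20}$ balls of radius $1/100$. Within a ball, $n_w$ is determined unless the inner product of $w$ with the centre is within $1/100$ of a zero of the cosine. An exceptional column has two possible values of $n_w$, and has $|\cos\ip\theta w|\le1/50$ throughout the ball. So a ball containing one of the minimizers has at most $t/\ln50$ exceptional columns. The number of cells is thus at most $e^{t/20}2^{t/\ln50}\le e^{t/4}$.

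Summing over unit intervals of cost, the cells of cost at least $t$ contribute at most $3e^{-3t/4}Z_S$. Finally, if $|\Delta_S(\theta)|\ge s$, then (a) applied to $s$ of the defects gives $|\theta|^2\ge s/(2M)$. Hence $\Eb(\theta)\ge sq/4$, and $-\ln|\Phi_S(\theta)|\ge sq/16$ by (b). The defect set is constant on each cell, so we may take $t=sq/16$.
\end{proof}

The next lemma supplies the cancellation. For a twin $\xi=(a,b)$, a \emph{factor} $f(\theta,\xi)$ is one of
\[
\sin\ip\theta a\cos\ip\theta b,\qquad \cos\ip\theta a\sin\ip\theta b,\qquad \sin\ip\theta a\sin\ip\theta b .
\]
Fix an even integer $r$ with $\ln P\le r\le2\ln P$.

\begin{lemma}\label{moment}
Let $\rho$ be a fixed even measure satisfying the hypothesis of (F3) with $\kappa=B/4$, and let $G$ be a fixed function with $|G|\le1$. For factors $f_1,\dots,f_k$ and independent twins $\xi_1,\dots,\xi_k$, the random variable
\[
\Psi=\int G(\theta)\prod_{x=1}^kf_x(\theta,\xi_x)\,d\rho(\theta)
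\]
satisfies $\|\Psi\|_r\le(Ckd^3/q^{d+1})^{k/2}$.
\end{lemma}

\begin{proof}
For a factor $f$, write $\bar f(\xi)=\int f(\theta,\xi)\,d\rho$ and $\tilde f=f-\bar f$. Let $\theta^1,\dots,\theta^r$ be independent samples from $\rho$, and put $\omega_f=\E_\xi\prod_{j}\tilde f(\theta^j,\xi)$. The gradient of $f$ is supported on $V$ and has entries of size at most $2$. So, by \eqref{spread},
\[
|\nabla_1\cdots\nabla_r\omega_f|^2
=\E_{\xi,\xi'}\prod_j\ip{\nabla f(\theta^j,\xi)}{\nabla f(\theta^j,\xi')}
\le\E(4|V\cap V'|)^r\le(CdKr)^r .
\]
The function $\omega_f$ has mean zero in each $\theta^j$, as do its derivatives in the other variables. Applying (F3) once in each variable gives
\[
\|\omega_f\|_{2k}\le(CkdKr/B)^{r/2}\le\eta^r,\qquad\text{where }\eta=(Ckd^3/q^{d+1})^{1/2}.
\]
For $I\subseteq[k]$ let $\Psi_I=\int G\prod_{x\in I}\tilde f_x(\theta,\xi_x)\,d\rho$. By H\"older's inequality,
\[
\E\Psi_I^r=\E_{\theta^1,\dots,\theta^r}\Bigl[\prod_jG(\theta^j)\prod_{x\in I}\omega_{f_x}\Bigr]\le\eta^{r|I|}.
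\]

It remains to bound $\bar f$. It vanishes for the first two factors, which are odd. For the third, let $\omega_U=\E[\prod_j\sin\ip{\theta^j}a\mid U]$, which is odd in each variable. Given $U$, the vectors $a,b$ are independent and identically distributed. Hence $\E[\bar f^{\,r}\mid U]=\|\omega_U\|_2^2$, and
\[
|\nabla_1\cdots\nabla_r\omega_U|^2\le\E[\ip ab^r\mid U]\le(rM)^{r/2}
\]
by Khintchine's inequality. Using (F3) $r$ times with $p=2$ gives $\|\bar f\|_r\le C\sqrt{rM}/B\le\eta$.

Finally, $\Psi=\sum_I\Psi_I\prod_{x\notin I}\bar f_x(\xi_x)$, and each term is a product of independent variables. Thus $\|\Psi\|_r\le(2\eta)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
A \emph{character of order $k$} is a product $\chi=\prod_{x\in S}\chi_x$ with $|S|=k$ and $\chi_x\in\{\alpha_x,\beta_x,\alpha_x\beta_x\}$. The two vectors of a twin have the same support, so the left side of \eqref{system} is a vector $v\in2\mathbb Z^D$. Consequently $\one[v=0]=\pi^{-D}\int_Qe^{\mathrm i\ip\theta v}d\theta$. Averaging over the signs shows that the fraction of solutions is $\pi^{-D}\int_Q\Phi_\emptyset$.

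Assume the conclusions of Lemma~\ref{regular}. Lemma~\ref{cells} with $S=\emptyset$ and $s=1$ gives $\int_Q\Phi_\emptyset\ge Z_\emptyset/2$, so solutions exist. The same averaging gives
\begin{equation}\label{coefficient}
|\E_\nu\chi|\le\frac2{Z_\emptyset}\Bigl|\int_Q\Phi_S(\theta)\prod_{x\in S}f_x(\theta,\xi_x)\,d\theta\Bigr|,
\end{equation}
where $\xi_x=(a_x,b_x)$ and $f_x$ is the factor corresponding to $\chi_x$.

Let $1\le k\le\ell$ and $s=\lceil k/\ln P\rceil$. By Lemma~\ref{cells}, the region $|\Delta_S|\ge s$ contributes at most $P^{-k}Z_\emptyset$ to the integral. Split the rest according to $J=\Delta_S(\theta)$. There are at most $2P^{s-1}\le2e^k$ choices of $J$. The part belonging to $J$ equals $Z_{S\cup J}\Psi_{\chi,J}$, where $\Psi_{\chi,J}$ is as in Lemma~\ref{moment} with
\[
\rho=\rho_{S\cup J},\qquad G(\theta)=\one[\Delta_S(\theta)=J]\prod_{w\text{ in }J}\cos\ip\theta w .
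\]
The measure $\rho$, the function $G$, and the event that (c) holds for $S\cup J$ all depend only on the twins outside $S$. Condition on those twins alone and apply Lemma~\ref{moment}. By Markov's inequality, the probability that (c) holds for $S\cup J$ and $|\Psi_{\chi,J}|$ exceeds $e^{3k}$ times the bound of that lemma is at most $e^{-3kr}\le P^{-3k}$. There are at most $2(3eP)^k$ pairs $(\chi,J)$ of order $k$, so with probability $1-o(1)$ this happens for no pair of any order. Since $Z_{S\cup J}\le2\cdot16^kZ_\emptyset$ and $d^3=o(q)$, inequality \eqref{coefficient} then yields
\[
|\E_\nu\chi|\le(k/q^d)^{k/2}\qquad\text{for all $\chi$ of order $k$, }1\le k\le\ell .
\]

Let $A$ be the acceptance function of a deterministic algorithm reading $\ell$ symbols. Its Fourier coefficients of order above $\ell$ vanish. Choose one of the three characters at each $x\in[P]$, and describe each symbol by that character and one further bit. Fixing the further bits leaves a Boolean decision tree of depth $\ell$. By averaging over them, (F4) bounds the sum of $|\hat A(\chi)|$ over the order-$k$ characters that agree with our choice. Averaging over the choice bounds the sum over all order-$k$ characters, at the cost of a factor $3^k$. Using $\binom\ell k\le(e\ell/k)^k$, we conclude that
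\[
|\E_\nu A-\E A|\le\sum_{k=1}^\ell\Bigl(\frac{C\ell\ln P}{k}\cdot\frac k{q^d}\Bigr)^{k/2}=o(1).\qedhere
\]
\end{proof}

\section{The hidden tiling problem}\label{sec:tiling}

Let $N=4P$, and divide the input into $P$ blocks of four signs. In the hard inputs every block will lie in the eight-element alphabet
\[
\Gamma=\{(\alpha,\beta,\tau\alpha,\tau\beta):\alpha,\beta,\tau\in\{\pm1\}\}.
\]
We call $\tau$ the \emph{type} of a symbol, and we allow a classical query to return a whole block.

The problem depends on public \emph{tables}, whose entries we choose independently and uniformly. For each point $x\in[P]$ they contain a value $h_x(i_1,\dots,i_t)\in[q]$ for every $1\le t\le d$ and $(i_1,\dots,i_t)\in[q]^t$. They also contain a symbol $g_x(\mathbf i,k)\in\Gamma$ for every $\mathbf i\in[q]^d$ and $k\in[K]$.

\begin{definition}
A \emph{node} of depth $t\le d$ is a sequence $v=(i_1,j_1,\dots,i_t,j_t)\in[q]^{2t}$. Put $\mathbf i(v)=(i_1,\dots,i_t)$ and
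\[
X_v=\{x:\ h_x(i_1,\dots,i_e)=j_e\text{ for }e=1,\dots,t\}.
\]
Nodes of depth $d$ are \emph{leaves}. Any other node $v$ has children $vij$, for $i,j\in[q]$. For a leaf $u$ and $k\in[K]$, the \emph{tile} $\psi_{u,k}\in\R^N$ has block $g_x(\mathbf i(u),k)$ at each $x\in X_u$ and is zero elsewhere. Let $W$ be the span of the $D$ tiles. The \emph{hidden tiling problem} is to decide whether $z\in\{\pm1\}^N$ lies in $W$ or in $W^\perp$, given that it lies in one of them.
\end{definition}

For each $i$, the sets $X_{vi1},\dots,X_{viq}$ partition $X_v$. A \emph{strategy} $\phi$ selects one of these partitions, $\phi(v)\in[q]$, at each internal node, and an index $\phi(u)\in[K]$ at each leaf. The root is \emph{active}, and $vij$ is active when $v$ is active and $i=\phi(v)$. The sets of the active leaves partition $[P]$, so
\[
z^\phi=\sum_{u\text{ an active leaf}}\psi_{u,\phi(u)}
\]
lies in $W\cap\Gamma^P$. The classical lower bound begins with these inputs.

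\begin{theorem}\label{tilings}
With probability $1-o(1)$ over the tables, the distribution of $z^\phi$ for a uniformly random strategy $\phi$ looks uniform.
\end{theorem}

\begin{proof}
An algorithm may concentrate its queries in a few nodes, in the hope that one of them is active. We therefore give each node a capacity and disregard queries beyond it. We show that the resulting likelihood ratio stays near $1$, and that nodes over capacity are unlikely to be active.

The capacities at the successive depths are
\[
m_t=d^3(q/8)^{d-1-t}\quad(0\le t<d),\qquad m_d=4d .
\]
Since $8^d=q^3$, we have $m_0=8d^3\ell$. A \emph{record} at a node $v$ of depth $t$ is a sequence $T$ of at most $m_t$ pairs $(x,\sigma)\in X_v\times\Gamma$ with distinct points $x$. It is passed to all descendants of $v$ as follows. Set $T_v=T$, and let $T_{uij}$ consist of the entries of $T_u$ whose points lie in $X_{uij}$, cut off when the capacity of $uij$ is reached. If any entry is cut off, $uij$ \emph{overflows}.

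Regard $v$ as active, and define
\[
\Lambda_\phi(T)=\prod_{u}\ \prod_{(x,\sigma)\in T_u}8\cdot\one[g_x(\mathbf i(u),\phi(u))=\sigma],\qquad L_v(T)=\E_\phi\Lambda_\phi(T),
\]
where $u$ ranges over the active leaves of the subtree rooted at $v$. For internal $v$ we have $L_v(T)=\frac1q\sum_i\prod_jL_{vij}(T_{vij})$. The \emph{posterior} is the distribution on strategies proportional to $\Lambda_\phi(T)$.

Call a record at an internal node $v$ of depth $t$ \emph{calm} if $|\ln L_u(T_u)|\le1/(4q)$ for all proper descendants $u$ of $v$. Consider the posterior of a calm record. Given that an internal node $u$ is active, it selects $i$ with probability proportional to $\prod_jL_{uij}(T_{uij})\in[e^{-1/4},e^{1/4}]$, hence with probability at most $2/q$. Given that a leaf $u$ is active, it selects $k$ with probability at most $8^{4d}/(KL_u(T_u))\le2q^{-3}$. So a node $u$ of depth $t'$, and a tile $\psi_{u,k}$, respectively satisfy
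\begin{equation}\label{posterior}
\Pr[u\text{ is active}]\le(2/q)^{t'-t},\qquad
\Pr[\psi_{u,k}\text{ is used}]\le p_t:=2q^{-3}(2/q)^{d-t}.
\end{equation}
The first three steps below establish properties that the tables have with probability $1-o(1)$.

\emph{Step 1: every record at a leaf $u$ has $|\ln L_u|\le1/(4q)$.}
Condition on $h$. For a fixed record, $L_u$ is an average of $K$ independent variables of mean $1$ with values in $[0,q^{12}]$. By the Chernoff bound, $|L_u-1|>1/(8q)$ has probability at most $2e^{-q/192}$. There are only $e^{O(d^3)}$ pairs of a leaf and a record.

\emph{Step 2: every record has small total squared increments.}
Let $T=((x_e,\sigma_e))_e$ be a record at an internal node $v$ of depth $t$, and let $T^e$ be its prefix of length $e$. If $T^{e-1}$ is calm, put
\[
\delta_e(\sigma)=\frac{L_v(T^{e-1},(x_e,\sigma))}{L_v(T^{e-1})}-1 .
\]
Otherwise put $\delta_e=0$. Let $Y_e=\max_\sigma\delta_e(\sigma)^2$. We claim that
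\begin{equation}\label{variation}
\sum_eY_e\le q^{-3}\qquad\text{for all $v$ and $T$.}
\end{equation}

Condition on $h$, fix $v$ and $T$, and reveal $g_{x_1},g_{x_2},\dots$ in order. The calmness and the posterior of $T^{e-1}$ are determined before $g_{x_e}$ is revealed. In the calm case,
\begin{equation}\label{increment}
\delta_e(\sigma)=\sum_{u,k}\Pr[\psi_{u,k}\text{ is used}]\,\bigl(8\cdot\one[g_{x_e}(\mathbf i(u),k)=\sigma]-1\bigr),
\end{equation}
where $u$ ranges over the leaves that receive the new entry. These leaves have distinct $\mathbf i(u)$, so the symbols in \eqref{increment} are independent. At most one of the leaves is active, so the coefficients sum to at most $1$. By \eqref{posterior}, their squares sum to at most $p_t$.

Hoeffding's inequality now shows that $\exp(Y_e/(Cp_t))$ has conditional expectation at most $2$. With a larger $C$, it follows that $\sum_eY_e\le Cp_tm_t\ln P$ except with probability $P^{-3m_t}$. There are at most $P$ nodes, and at most $(8P+1)^{m_t}$ records at a node of depth $t$. Since $p_tm_t\le4d^3q^{-4}$, a union bound proves \eqref{variation}.

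\emph{Step 3: for every record of length $\ell$ at the root, fewer than $4\ell\ln P/m_t$ nodes of depth $t$ overflow.}
Fix the sequence of points, and condition on the values of $h$ at depths below $t$. This fixes the points of $T_v$ for all $v$ of depth $t-1$. If $vij$ overflows, some $m_t$ points of $T_v$ satisfy $h_x(\mathbf i(v),i)=j$. For distinct nodes, such requirements either contradict each other or concern distinct table entries. So the probability that at least $s$ nodes overflow is at most
\[
\Bigl(q^{2t}\Bigl(\frac{e\,m_{t-1}}{q\,m_t}\Bigr)^{m_t}\Bigr)^s\le e^{-sm_t/2}.
\]
For $t<d$ this holds because the inner ratio is $e/8<1/e$ and $m_t\ge d^3$. For $t=d$ it holds because $q^{2d}(ed^2/4q)^{4d}\le q^{-d}$. Take $s=\lceil4\ell\ln P/m_t\rceil$, and sum over $t$ and the at most $P^\ell$ sequences.

\emph{Step 4: adaptive algorithms.}
Fix tables with these three properties, and a deterministic algorithm making exactly $\ell$ distinct queries. Run it on a uniform element of $\Gamma^P$. Its transcript $T$ is a record at the root, and each $T_v$ grows by appending entries.

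By \eqref{increment}, $\delta_e(\sigma)$ has mean zero for uniform $\sigma$. Thus, for each internal $v$, the sum of $\delta_e(\sigma_e)$ over the entries received so far is a martingale. Its increments have the predictable bounds $\sqrt{Y_e}$, and \eqref{variation} holds on every path. By the maximal Azuma--Hoeffding inequality, it ever exceeds $1/(8q)$ in absolute value with probability at most $2e^{-q/128}$. With probability $1-o(1)$ this happens at no node.

In that event, $|\ln L_v(T_v)|\le1/(4q)$ at all nodes and all times. For leaves this is Step 1. For internal nodes we use induction on time: if the bound held at all earlier times, then all earlier records were calm, and so
\[
|\ln L_v(T_v)|=\Bigl|\sum_e\ln(1+\delta_e(\sigma_e))\Bigr|\le\frac1{8q}+q^{-3}\le\frac1{4q}.
\]
In particular, the final transcript is calm and $L_{\rm root}(T)=1-o(1)$. By \eqref{posterior} and Step 3, the posterior probability that some active node overflows is at most
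\[
\sum_{t=1}^d\Bigl(\frac2q\Bigr)^t\frac{4\ell\ln P}{m_t}
\le\frac{\ln P}{2d^3}\sum_{t\ge1}4^{-t}+\frac{\ln P}{dq^3}=o(1).
\]
If no active node overflows, every entry reaches its active leaf, and $\Lambda_\phi(T)=8^\ell\,\one[z^\phi\text{ agrees with }T]$. Hence, for uniform $\phi$,
\[
\Pr[z^\phi\text{ agrees with }T]\ge(1-o(1))\,8^{-\ell}.
\]
This holds for all but an $o(1)$ fraction of the algorithm's $8^\ell$ transcripts. The transcript distributions on $z^\phi$ and on uniform inputs are therefore at total variation distance $o(1)$.
\end{proof}

We now combine the two sides.

\begin{theorem}\label{lower}
With probability $1-o(1)$ over the tables, every classical algorithm for the hidden tiling problem with error at most $1/3$ makes more than $\ell$ queries.
\end{theorem}

\begin{proof}
Identify $[D]$ with the pairs $(u,k)$ indexing the tiles, and let $V_x=\{(u,k):x\in X_u\}$. We check that $V_x$ is spread. It has $q^dK=M$ elements, and it contains a given pair with probability $q^{-d}$. For $x\ne x'$ we have $|V_x\cap V_{x'}|=KY$, where $Y$ counts the $\mathbf i\in[q]^d$ on all of whose prefixes $h_x$ and $h_{x'}$ agree. This is generation $d$ of a branching process with $\mathrm{Binomial}(q,1/q)$ offspring. Therefore $\E(1+y_0)^Y=1+y_d$, where $y_{t+1}=(1+y_t/q)^q-1$. While $y_t\le1$ we have $y_{t+1}\le y_t+y_t^2$, and so $1/y_{t+1}\ge1/y_t-1$. Taking $y_0=1/(2d)$ gives $y_d\le1/d$. As $1+y_0\ge e^{1/(3d)}$, this proves \eqref{spread}.

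Fix a string of types $\tau\in\{\pm1\}^P$. The inner product of two symbols of $\Gamma$ is $(1+\tau\tau')(\alpha\alpha'+\beta\beta')$. Let $U_x$ consist of those $(u,k)\in V_x$ for which $g_x(\mathbf i(u),k)$ has type $\tau_x$. On $U_x$, let $a_x$ and $b_x$ hold the first and second signs of that symbol, and let them be zero elsewhere. These are independent twins. The input with blocks $(\alpha_x,\beta_x,\tau_x\alpha_x,\tau_x\beta_x)$ is orthogonal to every tile exactly when \eqref{system} holds.

Call $\tau$ \emph{good} if the conclusion of Theorem~\ref{kernel} holds for it. Each $\tau$ is good with the same probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$ a $1-o(1)$ fraction of all $\tau$ are good. Choose a uniform good $\tau$, and then a uniform solution of \eqref{system}. This gives an input in $W^\perp$. An $\ell$-query algorithm accepts it with probability within $1/100+o(1)$ of its acceptance probability on uniform elements of $\Gamma^P$.

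Theorem~\ref{tilings} gives a distribution on inputs in $W$ with the same property. The two acceptance probabilities differ by at most $1/50+o(1)$, whereas error $1/3$ requires a difference of at least $1/3$.
\end{proof}

The quantum algorithm works for every subspace.

\begin{theorem}\label{upper}
One quantum query solves the hidden tiling problem with certainty.
\end{theorem}

\begin{proof}
Prepare the uniform superposition over the $N$ positions and query the black-box, with the answer qubit in state $(\ket0-\ket1)/\sqrt2$. The position register is now in state $N^{-1/2}\sum_yz_y\ket y$, which lies in $W$ or in $W^\perp$. The projective measurement onto these two spaces tells which.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Our construction has $\log_2(4P)=2d^2+16d+2$. Given $n$, take the largest $d$ for which this is at most $n$, fix tables as in Theorem~\ref{lower}, and pad the input with unused entries. Then $n<2d^2+20d+20$ and $d\le\sqrt{n/2}$. For large $n$,
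\[
\log_2\ell=d^2-4d\ge n/2-14d-10\ge n/2-10\sqrt n .\qedhere
\]
\end{proof}

\section{Extension to efficient algorithms}\label{sec:efficient}

We now require the gates around the query to be few as well. The notation of the previous two sections is no longer in force. Let $n=2m$, and let $H$ be the unitary Hadamard transform on $n$ qubits. In \emph{extremal Forrelation} one is given $f,g:\F_2^n\to\F_2$ with $H(-1)^f=(-1)^s(-1)^g$, and must find the bit $s$. One query to the joint table, of size $N=2^{n+1}$, and $O(n)$ gates find $s$ with certainty \cite{AA,GS}.

\begin{theorem}\label{forr}
Every adaptive classical algorithm for extremal Forrelation with error at most $1/3$ makes $\Omega(2^{n/3})$ queries.
\end{theorem}

\begin{proof}
Put $R=2^m$. As in \cite{CCM}, choose uniformly an invertible $n\times n$ matrix $A$ over $\F_2$, a permutation $\pi$ of $\F_2^m$ and a function $h:\F_2^m\to\F_2$. For $x,y,a,b\in\F_2^m$, set
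\[
f(A(x,y))=x\cdot\pi(y)+h(y),\qquad
g(A^{-\mathsf T}(a,b))=b\cdot\pi^{-1}(a)+h(\pi^{-1}(a))+s .
\]
Summing first over $x$ in the Hadamard transform verifies the promise.

Say that a query to $f$ lies in \emph{row} $y$ and a query to $g$ in \emph{column} $a$, and call rows and columns \emph{lines}. The pair $(\pi,h)$ is a perfect matching of rows with columns, with one bit on each edge. Consider a deterministic algorithm making $t\le R/16$ distinct queries. Stop it just before any query that would be the fourth in its line.

Fix $A$, $s$ and a possible history. We claim that the next answer has bias $O(t/R)$. By symmetry, suppose the query lies in row $y$. Conditionally, $(\pi,h)$ is uniform among the labelled matchings consistent with the history. Call a line \emph{touched} if it contains an earlier query or is row $y$, and call an edge \emph{free} if neither end is touched. At most $t$ edges are not free. Any three distinct points over $\F_2$ are affinely independent, so each line is compatible with at least $R/4$ partners, given a suitable edge bit.

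Suppose that $y$ is matched with a touched column $a$. There are at least $R^2/64$ ways to choose distinct free edges $(y',a')$ and $(y'',a'')$ with $y'$ compatible with $a$ and $a''$ compatible with $y$. Replace the three edges by $(y',a)$, $(y,a'')$ and $(y'',a')$, with suitable bits. The result is again consistent. A given result arises in at most $8tR$ ways, since $a$, $y''$ and the three old bits determine the switch. Hence $y$ is matched with a touched column with probability $O(t/R)$.

In the other case, condition further on the labelled edges at all touched lines except $y$. Then $(\pi(y),h(y))$ is uniform among the pairs fitting the earlier answers in row $y$, with at most $t$ values of $\pi(y)$ excluded. Without the exclusions there are at least $R/2$ such pairs, and affine independence makes the new answer balanced on them. This proves the claim.

By the chain rule, the stopped transcript has relative entropy $O(t^3/R^2)$ with respect to the stopped transcript produced by fair coins. By Pinsker's inequality, the two are at total variation distance $O(t^{3/2}/R)$, for every $A$ and $s$.

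With fair coins as answers, the queries are independent of $A$. The rows are the cosets of a uniformly random $m$-dimensional subspace, and so are the columns. Four affinely independent points lie in one line with probability at most $R^{-3}$. There are at most $t^3$ affinely dependent quadruples of queries, since three points determine the fourth, and each lies in one line with probability at most $R^{-2}$. So the run is stopped with probability at most $t^4/R^3+t^3/R^2$.

If $t\le cR^{2/3}$ for a small constant $c$, the full transcript is therefore within $1/10$ of the fair-coin transcript for both values of $s$. The algorithm cannot then have error at most $1/3$.
\end{proof}

Two questions remain. We do not know whether the factor $2^{O(\sqrt n)}$ in Theorem~\ref{main} can be reduced to a polynomial in $n$, or whether the exponent $1/2$ can be reached with polynomially many gates. The conjecture of Girish and Servedio \cite{GS}, that extremal Forrelation itself needs $\widetilde\Omega(2^{n/2})$ queries, would settle both. It is not resolved here.

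\end{document}
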